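\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Finitely many independent measurements]{Calder\'on's Inverse Problem with Finitely Many Independent Measurements:\\ a proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the local Lipschitz stability theorem of Alberti and Santacesaria for the Schr\"odinger equation with finitely many boundary inputs, chosen independently of the unknown potential. It consists of a single linearization at the background potential. The inputs are unchanged, the mismodeling term improves from $16\epsilon$ to $5\epsilon$, and any number of iterated measurements is enough, even one. The free parameter in the complex frequencies must avoid a discrete set. The original argument needs the same restriction: it inverts a single layer operator which, as we show, can have a kernel. For Neumann data no restriction is needed.
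\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge3$, be a bounded Lipschitz domain and let $q\in L^\infty(\Omega)$. We are concerned with the Schr\"odinger equation
\begin{equation}\label{eq:schr}
(-\Delta+q)u=0\qquad\text{in }\Omega.
\end{equation}
Whenever
\begin{equation}\label{hyp:dir}
0\text{ is not in the Dirichlet spectrum of }-\Delta+q\text{ in }\Omega,
\end{equation}
each $f\in H^{1/2}(\partial\Omega)$ is the trace of exactly one solution $u\in H^1(\Omega)$, and $\Lambda_qf=\partial_\nu u\in H^{-1/2}(\partial\Omega)$ defines the Dirichlet-to-Neumann (DN) map. In Gel'fand-Calder\'on's problem one looks for $q$ given $\Lambda_q$. Calder\'on's problem \cite{Cal} for a conductivity $\sigma$ corresponds to $q=\Delta\sqrt\sigma/\sqrt\sigma$.

With the whole DN map, uniqueness goes back to \cite{SU}, logarithmic stability to \cite{Al}, and Lipschitz stability for piecewise constant conductivities to \cite{AV}. For potentials in a finite-dimensional space $\W$, Alberti and Santacesaria \cite{AS1} obtained Lipschitz stability from an explicit number $N$ of inputs, which however depend on the unknown. In \cite[Theorem~2]{AS2} they removed this dependence near a known potential $q_0$, with the same $N$ and with an absolute constant in front of the mismodeling error. Other results with inputs fixed in advance, for different types of data, can be found in \cite{Ha,AS3,APSS,AAFS}.

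We know of no proof of \cite[Theorem~2]{AS2} besides the original one. That proof reduces the estimate to the nonlinear theorem of \cite{AS1} by means of Novikov's boundary integral equations \cite{No}, and requires jump relations, double layer potentials and an exterior Dirichlet problem. None of these is used here. The point is that the theorem is local, so only the first order part of the data matters, and this part is a small perturbation of the Fourier transform.

One qualification is necessary. In \cite{AS2} the complex frequencies contain a parameter $c$, which is only required to be large in terms of the a priori bound on the potentials. We ask in addition that $c$ avoid a discrete set $\E$, which depends on $\Omega$ but not on the potentials. It consists of the values at which one of the single layer operators appearing in the data has a kernel. The proof in \cite{AS2} inverts these operators, and so it does not apply to $c\in\E$ either. It is asserted in \cite[Proposition~10]{AS2} that they are always invertible at large frequencies, on the basis of a lemma whose proof is omitted, but this assertion is false (Proposition~\ref{prop:kernel}). Thus we obtain the theorem in all the cases covered by the original argument. For $c\in\E$ we prove the estimate with Neumann data, and we do not know whether it holds with the data of \cite{AS2}.

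Several ingredients are borrowed. Passing from a stable linearization to local stability is a classical principle, see \cite{StU}. The choice of the frequencies and of $N$, and the comparison with the Fourier transform in $\ell^2$, come from \cite{AS0,AS1}. The analytic Fredholm argument for the single layer operator was used in two dimensions by Lakshtanov and Vainberg \cite{LV}.

Section~\ref{sec:main} contains the statement and Section~\ref{sec:stab} its proof, apart from two lemmata on the Faddeev-Green function, which are established in Section~\ref{sec:layer}. The counterexample is in Appendix~\ref{sec:kernel} and plays no role in the proof.

\section{Main result}\label{sec:main}

We adopt the setting of \cite{AS2}. Let $d\in\{3,4\}$ and let $\Omega\subseteq\T^d=[0,1]^d$ be a Lipschitz domain. Functions on $\Omega$ are extended by zero, and all pairings are bilinear. Fix an enumeration $k_1,k_2,\dots$ of $\Z^d$ and put $(Fh)_n=\int h(x)e^{-2\pi ik_n\cdot x}dx$. Given a finite-dimensional space $\W\subseteq L^\infty(\Omega)$, let $P_\W$ be the orthogonal projection of $L^2(\T^d)$ onto $\W$, let $P_N$ be that of $\ell^2$ onto the first $N$ entries, and write $P^\perp=I-P$. The number $N$ is the one used in \cite{AS1,AS2}, that is, any integer with
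\begin{equation}\label{eq:N}
\|P_N^\perp FP_\W\|_{L^2(\T^d)\to\ell^2}\le\tfrac14 .
\end{equation}
For each $n$ fix orthonormal vectors $\xi_n,\eta_n\perp k_n$. For $c>0$ set $t_n=c(|k_n|^d+1)$, $\tau_n=(t_n^2+\pi^2|k_n|^2)^{1/2}$ and
\begin{equation}\label{eq:zeta}
\zeta_n=\tau_n\eta_n-i(\pi k_n+t_n\xi_n),\qquad
\tilde\zeta_n=-\tau_n\eta_n-i(\pi k_n-t_n\xi_n).
\end{equation}
Then $\zeta_n\cdot\zeta_n=\tilde\zeta_n\cdot\tilde\zeta_n=0$ and $\zeta_n+\tilde\zeta_n=-2\pi ik_n$.

For $\zeta\in\C^d$ with $\re\zeta\ne0$, the Faddeev-Green function is the fundamental solution of $\Delta$ given by
\begin{equation}\label{eq:G}
G_\zeta(x)=\frac{e^{\zeta\cdot x}}{(2\pi)^d}\int_{\R^d}\frac{e^{i\theta\cdot x}}{(\zeta+i\theta)\cdot(\zeta+i\theta)}\,d\theta .
\end{equation}
For $f\in L^2(\Omega)$ and $g\in H^{-1/2}(\partial\Omega)$, we write $G_\zeta f$ and $G_\zeta g$ for the restrictions to $\Omega$ of $G_\zeta*f$ and $G_\zeta*(g\,d\sigma)$. The complex geometrical optics solution and the generalized single layer operator associated with $q_0$ are
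\begin{equation}\label{eq:psiS}
\psi_\zeta=(I-G_\zeta q_0)^{-1}e^{\zeta\cdot x},\qquad
S^{q_0}_\zeta g=\bigl((I-G_\zeta q_0)^{-1}G_\zeta g\bigr)\big|_{\partial\Omega};
\end{equation}
the inverse exists at large frequencies by Lemma~\ref{lem:cgo}. Equivalently, the integral kernel of $S^{q_0}_\zeta$ solves $G^{q_0}_\zeta=G_\zeta+G_\zeta q_0G^{q_0}_\zeta$, as in \cite{No,AS2}.\footnote{In \cite{AS2} the exponential is written $e^{\zeta\cdot x}$ in the solutions and $e^{i\zeta\cdot x}$ in the Green function. We use the first convention for both.} We write $S_\zeta$ when $q_0=0$, and define
\[
\E=\{c\ge1:\ S_{\zeta_n}\text{ is not injective for some }n\le N\}.
\]
The boundary inputs are $f^n_{q_0}=\psi_{\zeta_n}|_{\partial\Omega}$, $n=1,\dots,N$.

\begin{theorem}\label{thm:main}
Let $\Omega$, $\W$ and $N$ be as above. The set $\E$ has finitely many points in each bounded interval. Moreover, for every $R>0$ there is $c_0=c_0(d,R)\ge1$ with the following property.

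Let $c\ge c_0$, let $q_0$ satisfy $\|q_0\|_\infty\le R$ and \eqref{hyp:dir}, and set $U=\|(-\Delta+q_0)^{-1}\|_{H^{-1}\to H^1_0}$. There are $\delta,C>0$, depending only on $\Omega$, $R$, $U$ and the frequencies \eqref{eq:zeta} with $n\le N$, such that if $\epsilon\ge0$ and $q_1,q_2\in L^\infty(\Omega)$ satisfy
\[
\|q_j-q_0\|_{L^2(\Omega)}\le\delta,\qquad\|P_\W^\perp q_j\|_{L^2(\T^d)}\le\epsilon,\qquad j=1,2,
\]
then \eqref{hyp:dir} holds for $q_1$ and $q_2$, and
\begin{equation}\label{eq:neumann}
\|q_2-q_1\|_{L^2(\Omega)}\le C\bigl\|\bigl((\Lambda_{q_2}-\Lambda_{q_1})f^n_{q_0}\bigr)_{n=1}^N\bigr\|_{H^{-1/2}(\partial\Omega)^N}+5\epsilon .
\end{equation}
If $c\notin\E$, then for every $L\ge1$ we also have
\begin{equation}\label{eq:main}
\|q_2-q_1\|_{L^2(\Omega)}\le C\bigl\|\bigl(f^L_{n,2}-f^L_{n,1}\bigr)_{n=1}^N\bigr\|_{H^{1/2}(\partial\Omega)^N}+5\epsilon ,
\end{equation}
where
\[
f^L_{n,j}=\sum_{l=1}^L\bigl(S^{q_0}_{\zeta_n}(\Lambda_{q_j}-\Lambda_{q_0})\bigr)^lf^n_{q_0}.
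\]
\end{theorem}

Let us compare this statement with \cite[Theorem~2]{AS2}.
\begin{itemize}
\item The estimate of \cite{AS2} is \eqref{eq:main} for one large $L$ and with $16\epsilon$ in place of $5\epsilon$. Here $L=1$ is allowed, so $N$ evaluations of the DN map replace $NL$.
\item The union of the sets $\E$ over all $N$ is countable. Hence $c$ can be fixed in $[c_0,c_0+1]$ in terms of $\Omega$ and $R$ alone, and almost every choice works. With the enumeration and the vectors $\xi_n,\eta_n$ fixed once and for all, $\delta$ and $C$ then depend only on $\Omega$, $R$, $\W$ and $U$.
\item Three assumptions of \cite{AS2} are not needed: the connectedness of $\R^d\setminus\overline\Omega$, the bound $\|q_j\|_\infty\le R$ for $j=1,2$, and the growth condition on $|k_n|$.
\end{itemize}

\section{Lipschitz stability}\label{sec:stab}

We abbreviate the norms of $L^p(\Omega)$ and $H^{\pm1/2}(\partial\Omega)$ to $\|\cdot\|_p$ and $\|\cdot\|_\pm$. In the next two lemmata, which are proved in Section~\ref{sec:layer}, $q_0$ is as in Theorem~\ref{thm:main}.

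\begin{lemma}\label{lem:cgo}
There is $K=K(d,R)\ge1$ such that, if $\zeta\cdot\zeta=0$ and $\tau=|\re\zeta|\ge K$, then $I-G_\zeta q_0$ is invertible on $H^1(\Omega)$, and its norm and that of its inverse are bounded in terms of $\Omega$, $R$ and $\zeta$. The function $\psi_\zeta=e^{\zeta\cdot x}(1+r_\zeta)$ solves \eqref{eq:schr} with $q=q_0$, and
\[
\|r_\zeta\|_2\le K\tau^{-1},\qquad\|r_\zeta\|_4\le K\tau^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:layer}
\textup{(i)} Let $\eta\in\R^d$ be a unit vector. For all $\tau>0$ outside a set with finitely many points in each bounded interval, $S_\zeta$ is injective whenever $\re\zeta=\tau\eta$.

\textup{(ii)} If $\zeta$ is as in Lemma~\ref{lem:cgo} and $S_\zeta$ is injective, then for some $C=C(\Omega,R,U,\zeta)$
\[
C^{-1}\|g\|_-\le\|S^{q_0}_\zeta g\|_+\le C\|g\|_-,\qquad g\in H^{-1/2}(\partial\Omega).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
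The claim on $\E$ follows from Lemma~\ref{lem:layer}(i), because $\tau_n$ is a continuous and strictly increasing function of $c$. From now on $n\le N$, and $C$ stands for constants with the dependence allowed in the statement. Put
\[
h=q_2-q_1,\qquad a_n=\int_\Omega h\,\psi_{\zeta_n}\psi_{\tilde\zeta_n}\,dx,\qquad g_n=(\Lambda_{q_2}-\Lambda_{q_1})f^n_{q_0}.
\]

\textit{Step 1: the linearized problem.} We have
\[
\psi_{\zeta_n}\psi_{\tilde\zeta_n}=e^{-2\pi ik_n\cdot x}\bigl(1+r_{\zeta_n}+r_{\tilde\zeta_n}+r_{\zeta_n}r_{\tilde\zeta_n}\bigr),
\]
so for $c\ge K$ Lemma~\ref{lem:cgo} gives
\[
|a_n-(Fh)_n|\le\frac{2K+K^2}{c(|k_n|^d+1)}\,\|h\|_2 .
\]
Since $\sum_{k\in\Z^d}(|k|^d+1)^{-2}<\infty$, we can fix $c_0(d,R)\ge K$ so that $\|P_NFh\|_{\ell^2}\le|a|+\frac14\|h\|_2$ for $c\ge c_0$, where $|a|$ is the Euclidean norm of $(a_1,\dots,a_N)$. By \eqref{eq:N} and $\|P_\W^\perp h\|_2\le2\epsilon$, we also have $\|P_N^\perp Fh\|_{\ell^2}\le\frac14\|h\|_2+2\epsilon$. As $F$ is an isometry, adding the two bounds yields
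\begin{equation}\label{eq:lin}
\|h\|_2\le2|a|+4\epsilon .
\end{equation}

\textit{Step 2: linearization of the DN map.} Since $d\le4$, the space $H^1(\Omega)$ embeds into $L^4(\Omega)$, whence
\begin{equation}\label{eq:holder}
\Bigl|\int_\Omega puv\,dx\Bigr|\le C\|p\|_2\|u\|_{H^1}\|v\|_{H^1}.
\end{equation}
Thus multiplication by $q_j-q_0$ has norm at most $C\delta$ from $H^1(\Omega)$ to $H^{-1}(\Omega)$. For small $\delta$, a Neumann series shows that $-\Delta+q_j\colon H^1_0\to H^{-1}$ has an inverse of norm at most $2U$. In particular, $q_j$ satisfies \eqref{hyp:dir}. Let $u_j^f$ be the solution of \eqref{eq:schr} with potential $q_j$ and trace $f$. The energy estimate and the identity $u_j^f-u_0^f=(-\Delta+q_j)^{-1}\bigl((q_0-q_j)u_0^f\bigr)$ give
\[
\|u_j^f\|_{H^1}\le C\|f\|_+,\qquad\|u_j^f-u_0^f\|_{H^1}\le C\delta\|f\|_+,\qquad j=0,1,2.
\]
We combine these bounds and \eqref{eq:holder} with Alessandrini's identity \cite{Al},
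\[
\langle(\Lambda_{q_i}-\Lambda_{q_j})f,\tilde f\rangle=\int_\Omega(q_i-q_j)\,u_i^fu_j^{\tilde f}\,dx .
\]
A first consequence is
\begin{equation}\label{eq:lip}
\|\Lambda_{q_i}-\Lambda_{q_j}\|_{H^{1/2}\to H^{-1/2}}\le C\|q_i-q_j\|_2,\qquad i,j\in\{0,1,2\}.
\end{equation}
Next, take $f=f^n_{q_0}$ and $\tilde f=\psi_{\tilde\zeta_n}|_{\partial\Omega}$. By Lemma~\ref{lem:cgo}, their norms are at most $C$ and $u_0^fu_0^{\tilde f}=\psi_{\zeta_n}\psi_{\tilde\zeta_n}$. Replacing $u_2^fu_1^{\tilde f}$ by this product, one factor at a time, we find $|\langle g_n,\tilde f\rangle-a_n|\le C\delta\|h\|_2$. Hence \eqref{eq:lin} becomes
\begin{equation}\label{eq:pre}
\|h\|_2\le C\|(g_n)_{n=1}^N\|_{H^{-1/2}(\partial\Omega)^N}+C\delta\|h\|_2+4\epsilon ,
\end{equation}
and \eqref{eq:neumann} follows as soon as $C\delta\le\frac15$.

\textit{Step 3: linearization of the iterated data.} Let $c\notin\E$ and $A_j=S^{q_0}_{\zeta_n}(\Lambda_{q_j}-\Lambda_{q_0})$, so that
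\[
f^L_{n,2}-f^L_{n,1}=S^{q_0}_{\zeta_n}g_n+\sum_{l=2}^L(A_2^l-A_1^l)f^n_{q_0}.
\]
By Lemma~\ref{lem:layer}(ii) and \eqref{eq:lip}, $\|A_j\|\le C\delta$ and $\|A_2-A_1\|\le C\|h\|_2$ as operators on $H^{1/2}(\partial\Omega)$. Telescoping gives $\|A_2^l-A_1^l\|\le l(C\delta)^{l-1}\|A_2-A_1\|$. For small $\delta$ the last sum therefore has norm at most $C\delta\|h\|_2$, uniformly in $L$. By Lemma~\ref{lem:layer}(ii) again,
\[
\|g_n\|_-\le C\|f^L_{n,2}-f^L_{n,1}\|_++C\delta\|h\|_2 .
\]
Insert this into \eqref{eq:pre}, and take $\delta$ so small that the total coefficient of $\|h\|_2$ on the right is at most $\frac15$. This proves \eqref{eq:main}.
\end{proof}

\section{Green function estimates and the single layer operator}\label{sec:layer}

Translating and dilating $\theta$ in \eqref{eq:G}, we see that
\begin{equation}\label{eq:scale}
G_\zeta=G_{\re\zeta},\qquad G_{\tau\eta}(x)=\tau^{d-2}G_\eta(\tau x),\quad\tau>0 .
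\end{equation}
Let $G_0$ be the Newtonian fundamental solution of $\Delta$ and $S_0$ its single layer operator. We use two textbook facts \cite[Chapters 6 and 8]{McL}: $G_0$ maps $L^2(\Omega)$ and $H^{-1/2}(\partial\Omega)$ boundedly into $H^1(\Omega)$, and $S_0\colon H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$ is an isomorphism for $d\ge3$. The first fact holds for $G_\zeta$ as well, because $H_\zeta=G_\zeta-G_0$ is harmonic in $\R^d$, hence smooth.

The $L^2$ bound below is due to Sylvester and Uhlmann \cite{SU}. We derive it by factoring the symbol, in the manner of \cite{KSU}, since this gives the $L^4$ bound at the same time.

\begin{proof}[Proof of Lemma~\ref{lem:cgo}]
Let $Tf=e^{-\zeta\cdot x}G_\zeta(e^{\zeta\cdot x}f)$. We claim that for $\tau\ge1$
\begin{equation}\label{eq:T}
\|Tf\|_2\le C_d\,\tau^{-1}\|f\|_2,\qquad\|Tf\|_4\le C_d\,\tau^{-1/2}\|f\|_2 .
\end{equation}
Rotate the coordinates so that $\re\zeta=\tau e_d$, and write $x=(x',z)$. On $\Omega$, the variable $z$ stays in an interval $J$ of length $2$. By \eqref{eq:scale} we may discard unimodular factors and estimate $v=e^{-\tau z}G_{\tau e_d}*(e^{\tau z}f)$. This function is obtained from $f$ by the Fourier multiplier
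\begin{equation}\label{eq:factor}
\frac1{(\tau+i\theta_d)^2-s^2}=\frac1{\tau+s+i\theta_d}\cdot\frac1{\tau-s+i\theta_d},\qquad s=|\theta'|.
\end{equation}
For real $b\ne0$, $(b+i\theta_d)^{-1}$ is the Fourier transform of $E_b(z)=\operatorname{sgn}(b)e^{-bz}\mathbf 1_{\{bz>0\}}$. Denoting by a hat the Fourier transform in $x'$, we thus have $\hat v(\theta',\cdot)=E_{\tau+s}*E_{\tau-s}*\hat f(\theta',\cdot)$. Young's inequality, with $E_{\tau+s}$ in $L^1$ and $E_{\tau-s}$ in $L^\infty$ or in $L^2$, gives
\[
\|E_{\tau+s}*E_{\tau-s}\|_{L^2(-2,2)}\le m(\theta'):=\frac{2\min(1,|\tau-s|^{-1/2})}{\tau+s}.
\]
Hence $|\hat v(\theta',z)|\le m(\theta')\|\hat f(\theta',\cdot)\|_{L^2(J)}$ for $z\in J$. Now $m\le2/\tau$ and, since $s^{d-2}\le(\tau+s)^2$,
\[
\int_{\R^{d-1}}m^4\,d\theta'\le\frac{C_d}{\tau^2}\int_0^\infty\min(1,|\tau-s|^{-2})\,ds\le\frac{4C_d}{\tau^2}.
\]
By H\"older's inequality and Plancherel's theorem, the norms of $\hat v(\cdot,z)$ in $L^2$ and in $L^{4/3}$ are at most $C_d\tau^{-1}\|f\|_2$ and $C_d\tau^{-1/2}\|f\|_2$, respectively. The Hausdorff-Young inequality and an integration over $z\in J$ yield \eqref{eq:T}.

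Let $K=\max(1,2C_dR)$, with $C_d$ as in \eqref{eq:T}. For $\tau\ge K$ the operator $Tq_0$ has norm at most $\frac12$ on $L^2(\Omega)$. Thus $I-G_\zeta q_0$, being conjugate to $I-Tq_0$, is invertible on $L^2(\Omega)$. The statement in $H^1(\Omega)$ follows from the identity $(I-G_\zeta q_0)^{-1}=I+G_\zeta q_0(I-G_\zeta q_0)^{-1}$. Applying $\Delta$, we see that this inverse takes harmonic functions, such as $e^{\zeta\cdot x}$, to solutions of $\Delta u=q_0u$. Finally, $1+r_\zeta=(I-Tq_0)^{-1}1$ has norm at most $2$ in $L^2(\Omega)$, and we conclude by applying \eqref{eq:T} to $r_\zeta=T(q_0(1+r_\zeta))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
(i) If $\re\zeta=\tau\eta$, then \eqref{eq:scale} gives $S_\zeta=S_0+Q(\tau)$, where $Q(\tau)$ has integral kernel $\tau^{d-2}H_\eta(\tau(x-y))$. Being harmonic in $\R^d$, $H_\eta$ extends to an entire function on $\C^d$. Hence $S_0^{-1}Q(\tau)$, $\tau\in\C$, is an entire family of compact operators on $H^{-1/2}(\partial\Omega)$, which vanishes at $\tau=0$. By the analytic Fredholm theorem \cite[Theorem~VI.14]{RS}, $I+S_0^{-1}Q(\tau)$ is invertible outside a set with no accumulation point in $\C$.

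(ii) Let $u=(I-G_\zeta q_0)^{-1}G_\zeta g$, whose trace is $S^{q_0}_\zeta g$. Lemma~\ref{lem:cgo} gives $\|u\|_{H^1}\le C\|g\|_-$, and the upper bound follows. Since $S_\zeta$ is injective and is a compact perturbation of $S_0$, it has a bounded inverse. Therefore
\[
\|g\|_-\le C\|S_\zeta g\|_+\le C\|G_\zeta g\|_{H^1}=C\|(I-G_\zeta q_0)u\|_{H^1}\le C\|u\|_{H^1}\le C\|S^{q_0}_\zeta g\|_+ .
\]
The last step is the energy estimate for $\Delta u=q_0u$, an equation which holds because $G_\zeta g$ is harmonic in $\Omega$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\appendix
\section{A single layer operator with a kernel}\label{sec:kernel}

The only purpose of this appendix is to show that no lower bound on $c$ in terms of $R$ can ensure that $c\notin\E$. Observe that if $S_\zeta g=0$, then $G_\zeta g=0$ in $\Omega$, so by \eqref{eq:psiS} we have $S^q_\zeta g=0$ for every potential $q$ for which this operator is defined.

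\begin{proposition}\label{prop:kernel}
Let $d=3$. If $|\re\zeta|$ is large enough, there is a Lipschitz domain $\Omega\subseteq\T^3$ with connected complement for which $S_\zeta$ is not injective.
\end{proposition}

\begin{proof}
By \eqref{eq:scale} and invariance under rigid motions, it suffices to find one $\tau>0$ and one bounded domain in $\R^3$ for $G=G_{\tau e_3}=G_0+H$. Here $G$ is real and $G_0=-1/(4\pi|x|)$. Let $B_r=\{|x|<r\}$. The first two steps produce $\tau$ and $\varphi$ with
\begin{equation}\label{eq:phi}
0\ne\varphi\in C_c^\infty(B_1),\qquad\varphi\ge0,\qquad G*\varphi>0\text{ on }\supp\varphi .
\end{equation}
The third replaces $\varphi$ by many small obstacles, an idea familiar from \cite{RT}.

\textit{Step 1: a model problem.} Let $Y=(\R/2\pi\Z)^2$ and let $\Pi$ be the orthogonal projection of $L^2(Y;\R)$ onto $\mathcal T=\operatorname{span}\{\cos y_j,\sin y_j:j=1,2\}$. For $j=1,2$, put $z_j=x_3+ix_j$ and $\bar\partial_j=\frac12(\partial_3+i\partial_j)$, and let $\bar\partial_j^{-1}$ be the convolution with $1/(\pi z_j)$ in the variable $z_j$. For a bounded real function $\Phi$ on $\overline{B_1}\times Y$, extended by zero, define
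\[
\mathcal C\Phi=\re\sum_j(\bar\partial_j^{-1}b_j)(x)e^{iy_j},\qquad\text{where }\ \Pi\Phi=\re\sum_jb_j(x)e^{iy_j}.
\]
We look for a nonzero $\Phi\in C_c^\infty(B_1\times Y)$ with $\Phi\ge0$ and $\mathcal C\Phi>0$ on $\supp\Phi$.

For large $M$ and $x\in\overline{B_1}$, let $w_j=e^{M\bar z_j}\bigl[\bar z_j+(-1)^j(1-|x|^2)\bigr]$ and
\[
V=e^{-Mx_3}\re\sum_jw_je^{iy_j},\qquad V'=e^{-Mx_3}\re\sum_j(\bar\partial_jw_j)e^{iy_j}=MV+O(1),
\]
where $O(1)$ is uniform in $x$, $y$ and $M$. The two square brackets have no common zero, so $V(x,\cdot)$ stays in a compact subset of $\mathcal T\setminus\{0\}$ independent of $M$. Let $p=(V-1/M)_+$. The shift $y\mapsto y+(\pi,\pi)$ preserves $|V|$ and acts as $-1$ on $\mathcal T$. Hence $\Pi|V|=0$ and $\Pi(2Mp)=MV+O(1)$. For large $M$ the maps $\ell\mapsto\Pi(p\ell)$ are uniformly positive definite on $\mathcal T$. Thus there is $\ell(x,\cdot)\in\mathcal T$, continuous in $x$ and of size $O(1)$, such that $\Pi(p(2M+\ell))=V'$. Fix $M$ so large that $2M+\ell>0$, and put $\Phi_0=e^{Mx_3}p(2M+\ell)\ge0$.

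Each $z_j$-plane meeting $B_1$ does so in a disc $|z_j|<r$. On its boundary $w_j=r^2z_j^{-1}e^{Mr^2/z_j}$, which extends holomorphically to the exterior and vanishes at infinity. The Cauchy-Pompeiu formula then gives $\mathcal C\Phi_0=e^{Mx_3}V$ for $x\in B_1$, and this is at least $e^{-M}/M$ where $\Phi_0>0$. To obtain $\Phi$, approximate $\Phi_0$ uniformly by a smooth nonnegative function supported in $\{\Phi_0>0\}$, and cut it off in a thin shell along $\partial B_1$. Both operations change $\mathcal C\Phi_0$ arbitrarily little in the supremum norm.

\textit{Step 2: proof of \eqref{eq:phi}.} Write $\Phi=\sum_{m\in\Z^2}\Phi_m(x)e^{im\cdot y}$ and $x'=(x_1,x_2)$, and let $\varphi(x)=4\tau e^{\tau x_3}\Phi(x,\tau x')$. With a hat now denoting the Fourier transform in $\R^3$,
\[
e^{-\tau x_3}G*\varphi=\sum_m\frac{e^{i\tau m\cdot x'}}{(2\pi)^3}\int_{\R^3}\frac{4e^{i\theta\cdot x}\,\hat\Phi_m(\theta)\,d\theta}{2i\theta_3-2m\cdot\theta'+\tau(1-|m|^2)-|\theta|^2/\tau}.
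\]
By \eqref{eq:factor}, the modulus of the denominator is at least the distance from $\theta$ to a circle of radius $\tau$. Its reciprocal is thus bounded in $L^{3/2}$ on unit balls, uniformly in $m$ and $\tau\ge1$, while $\hat\Phi_m(\theta)$ decays rapidly in $(m,\theta)$. We may therefore let $\tau\to\infty$ in the integrals, uniformly in $x$. The terms with $|m|\ne1$ disappear. For $m=e_j$ the limiting multiplier is $2/(i\theta_3-\theta_j)$, the symbol of $\bar\partial_j^{-1}$, and $m=-e_j$ gives the conjugate term. Hence
\[
e^{-\tau x_3}(G*\varphi)(x)=(\mathcal C\Phi)(x,\tau x')+o(1)
\]
uniformly in $x$, and \eqref{eq:phi} holds for a large $\tau$, which we fix.

\textit{Step 3: the domain.} Let $2\kappa=\min_{\supp\varphi}G*\varphi$, and let $X$ be the closed ball of radius $\kappa$ around $H*\varphi$ in $C^1(\overline{B_2};\R)$. For $h\in X$ we have $u_h:=G_0*\varphi+h\ge\kappa$ on $\supp\varphi$. As $G_0*\varphi<0$, this shows in particular that $0\notin X$. For small $s>0$, let $x^i$ be the points of $s\Z^3$ where $\varphi>0$, and set
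\[
\mu=\sum_is^3\varphi(x^i)\delta_{x^i},\qquad r_i=\frac{s^3\varphi(x^i)}{4\pi u_h(x^i)}=O(s^3).
\]
Let $\Gamma\subseteq B_{3/2}$ be a connected union of lattice edges containing all the $x^i$, and let $\Gamma_\rho$ be its open $\rho$-neighborhood, where $0<2\rho<\inf_{i,h}r_i$. Define
\[
\Omega_h=\Gamma_\rho\cup\bigcup_i\{|x-x^i|<r_i\}.
\]
Near each vertex this set is star-shaped with respect to a ball, and it is a Lipschitz domain with connected complement. On its boundary let $g_h=-S_0^{-1}h$. It is enough to find a fixed point in $X$ of the map $\mathcal Mh=H*(g_h\,d\sigma)$. Indeed, then $S_{\tau e_3}g_h=S_0g_h+h=0$, and $g_h\ne0$ because $h\ne0$.

The function $v_h=G_0*(g_h\,d\sigma-\mu)$ is harmonic outside $\overline{\Omega_h}$, vanishes at infinity, and equals $-h-G_0*\mu$ on $\partial\Omega_h$. On the sphere $|x-x^i|=r_i$, the $i$th term of $G_0*\mu$ equals $-u_h(x^i)$, and the remaining terms form a Riemann sum equal to $G_0*\varphi(x^i)+o(1)$. Hence $h+G_0*\mu=o(1)$ on the spheres as $s\to0$, uniformly in $i$ and $h$. On the rest of $\partial\Omega_h$, $v_h$ is bounded independently of $h$ and $\rho$, and this part lies in $\overline{\Gamma_\rho}$, whose capacity tends to zero with $\rho$. By the maximum principle, choosing first $s$ and then $\rho$ makes $v_h$ as small as we wish outside $B_2$, uniformly in $h$.

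Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $B_2$. Since $H$ is harmonic,
\[
\mathcal Mh(x)-H*\mu(x)=\int_{|y|\ge2}v_h(y)\,\Delta_y\bigl(\chi(y)H(x-y)\bigr)\,dy .
\]
Moreover, $H*\mu\to H*\varphi$ in $C^2(\overline{B_2})$ as $s\to0$. We can thus fix $s$ and $\rho$ so that $\|\mathcal Mh-H*\varphi\|_{C^2(\overline{B_2})}\le\kappa$ for all $h\in X$. Then $\mathcal M(X)$ is a relatively compact subset of $X$. The domains $\Omega_h$ are now uniformly Lipschitz, so the functions $v_h$ are equicontinuous in the exterior up to the boundary. Since the radii and the boundary values depend continuously on $h$, the maximum principle shows that so does $v_h$ outside $B_2$. Hence $\mathcal M$ is continuous, and Schauder's theorem provides the fixed point.
\end{proof}

\end{document}
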